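# Exact mass exponents of coherent states in the Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the generalized inverse participation ratios of coherent states scale in the eigenbasis of the Dicke Hamiltonian, with no bosonic cut-off and no assumed profile for the components. Every nonstationary point of phase space obeys $1/3\le D_q\le1$ for all $q>0$. Generic invariant tori give $D_q=2/3$, in measure. At the superradiant critical point the vacuum is multifractal, with $\tau_q=\min\{(q-1)/6,\ q/9\}$. At arbitrarily fine power-law energy resolution, nonresonant stable periodic orbits are monofractal with $D_q=1/3$, while period-doubling orbits are multifractal with $\tau_q=\min\{(q-1)/2,\ (5q-4)/12\}$.

## I. Introduction

A distribution is multifractal when no single dimension governs the scaling of its moments [1]. In quantum physics, the best-known examples are the wave functions at Anderson transitions [2]. In systems with a classical limit, one can apply the same analysis to a coherent state expanded in energy eigenstates, which assigns a family of dimensions $D_q$ to each point of phase space [3].

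The Dicke model [4] is a natural setting for this idea. Its participation ratios separate regular from chaotic motion [5]. Its regular coherent states consist of Gaussian subsequences of levels [6], and the effective dimension available to a coherent state grows as $j^{3/2}$, where $j$ is the pseudospin length [7].

Bastarrachea-Magnani *et al.* [8] fitted the mass exponents for $j\le120$ and compared them with two model states, which have $D_q=1/3$ and $D_q=1$. They reported a state with $D_\infty\simeq0$ and argued that the centers of stability islands are intrinsically multifractal. They also conjectured that structural changes of phase space produce multifractality. A later numerical study of collective spins found monofractal laws preceded by very long transients [9]. To our knowledge, no nonlinear mass exponent has been derived for a coherent state in the Dicke eigenbasis.

Here we obtain the asymptotic exponents analytically. The two model values become bounds valid at every nonstationary point, typical regular states take a third value, and two kinds of states are shown to be multifractal.

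Sections II and III give the definitions and the model. Section IV treats individual states, Sec. V treats regular regions, and Sec. VI concludes. The proofs are in the appendices.

## II. Fractal analysis

### A. Generalized dimensions

For a coherent state $|z\rangle$ and any orthonormal eigenbasis, let $p_k=|\langle E_k|z\rangle|^2$ and

$$\mathrm{IPR}_q=\sum_kp_k^q,\qquad R_q=\mathrm{IPR}_q^{1/(1-q)}.$$

With the normalization of Ref. [8], and at fixed $z$ and $q>0$,

$$D_q=\lim_{j\to\infty}\frac{\log R_q}{\log j^{3/2}},\qquad \tau_q=(q-1)D_q. \tag{1}$$

The number $R_q$ is nonincreasing in $q$. It lies between $R_\infty=1/\max_kp_k$ and the number of nonzero weights, and $R_\infty\ge R_q^{1-1/q}$ for $q>1$. The cases $q=1$ and $q=\infty$ therefore follow from the others.

### B. Energy resolution

A semiclassical construction cannot tell how nearly degenerate levels mix [10]. For some statements we therefore divide the energy axis into bins of width $j^{-K}$ and add the $p_k$ within each bin. The resulting quantities are written $\mathrm{IPR}^K_q$, $R^K_q$, $D_q^K$ and $\tau_q^K$. Here $K$ is any sufficiently large constant ($K\ge45$ suffices), so the bins are far narrower than the mean level spacing, which is of order $1/j$.

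Let $M_K$ be the largest number of levels in a bin within distance $j$ of the mean energy. Convexity and the tail bound of Appendix A give, for $q\ne1$,

$$R_q^K\le R_q\le[1+o(1)]\,M_KR_q^K. \tag{2}$$

Thus $D_q^K$ always bounds the unbinned dimension from below. The two are equal if $M_K=j^{o(1)}$ for some $K$, a condition that allows parity doublets. We do not assume this condition in any theorem.

## III. Dicke Hamiltonian

For fixed positive $\omega,\omega_0,\Omega$, the Hamiltonian and its classical limit are

$$H=\omega a^\dagger a+\omega_0J_z+\frac{\Omega}{\sqrt{2j}}(a+a^\dagger)J_x,\qquad h_D=\frac\omega2(x^2+p^2)+\omega_0j_z+\Omega xj_x .$$

A point $z=(x,p,j_x,j_y,j_z)\in\mathbb R^2\times S^2$ labels the product of a Glauber state of amplitude $\sqrt{j/2}\,(x+ip)$ and a Bloch state. Its mean energy is $j\epsilon$, where $\epsilon=h_D(z)$.

The critical coupling is $\Omega_c=\sqrt{\omega\omega_0}$. We write $n=J_z+j$, and $|0\rangle$ denotes the coherent state with $a^\dagger a=n=0$. The constants $c,C>0$ do not depend on $j$.

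## IV. Multifractality in the Dicke model

### A. Limiting values of the generalized dimension

**Theorem 1.** *If $z$ is not a stationary point of $h_D$, then for every $0<q\le\infty$,*

$$c\,j^{1/2}\le R_q\le C_q\,j^{3/2}.$$

*Hence all limit points in Eq. (1) lie in $[1/3,1]$. The upper bound also holds at stationary points.*

The proof is in Appendix A. It covers regular, mixed and chaotic regions, and arbitrarily small $q$, where truncated numerics fail.

The state with $D_\infty\simeq0$ in Ref. [8] lies in an island at $\epsilon=-1.1$ and is not stationary. Its localization is therefore a finite-size effect, of the kind anticipated for collective spins in Ref. [9].

### B. Regular motion

Throughout the results on orbits and tori we take $\epsilon<\omega_0$, which includes all energies studied in Ref. [8].

A periodic orbit is *nonresonant elliptic* if its transverse multipliers are $e^{\pm2\pi i\alpha}$ with $\alpha$ irrational.

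A *KAM torus* is a smooth invariant Lagrangian torus with linear Diophantine flow. Its Birkhoff normal form defines, as a Taylor series, an energy contour $I_2=g(I_1)$ in action space, with the torus at $I=0$. Let $\mathcal W_d$ be the Wronskian at $I_1=0$ of the functions $I_1^ag(I_1)^b$ with $a+b\le d$. We call the torus *generic* if $\mathcal W_d\neq0$ for all $d\ge3$. Each condition excludes an exceptionally high contact between the contour and a curve of degree $d$.

**Theorem 2.** *For every $q>0$:*

*(i) If $z$ lies on a nonresonant elliptic orbit, then $D_q^K=1/3$.*

*(ii) If $z$ lies on a KAM torus with $\mathcal W_3\ne0$, then $D_q^K=2/3$.*

Reference [8] argued that the small components outside the main sequence make $D_q$ rise from $1/3$ to $1$ as $q$ decreases, even at infinite size. By part (i), those components do not affect $D_q^K$ at any fixed $q>0$. By Eq. (2), such a rise could survive only through clusters of polynomially many levels that are narrower than every power of $1/j$.

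The value in part (ii) is what a count of the subsequences of Ref. [6] suggests. The difficulty is to exclude coincidences among their energies, which we do with the determinant method of Bombieri and Pila [11].

### C. Period doubling

At a generic supercritical period doubling [12], a stable orbit loses its stability and emits a stable orbit of twice the period. At threshold, the transverse monodromy is a Jordan block with eigenvalue $-1$. In terms of the action $I$ along the orbit and transverse coordinates $(y,\xi)$, the classical normal form is

$$f(I)\pm\left[\tfrac12\xi^2+\mu Iy^2+\kappa y^4+\cdots\right],\qquad \mu\ne0,\quad\kappa>0. \tag{3}$$

Appendix F shows that such orbits exist for an open set of parameters in the superradiant phase.

**Theorem 3.** *If $z$ lies on such an orbit, then*

$$\tau_q^K=\begin{cases}(q-1)/2,&0<q\le2,\\ (5q-4)/12,&q\ge2.\end{cases}$$

The state occupies about $j^{3/4}$ levels. Among them, about $j^{1/2}$ carry the enhanced weight $j^{-5/8}$, and these dominate when $q>2$.

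This gives a precise case of the conjecture of Ref. [8]. Bifurcations are already known to produce anomalous exponents for spectral fluctuations and scars [13], and that idea motivated the calculation.

### D. The superradiant critical point

The next result needs neither binning nor a genericity condition.

**Theorem 4.** *For any $\omega,\omega_0>0$ and $\Omega=\Omega_c$, the coherent state $|0\rangle$ has*

$$\tau_q=\begin{cases}(q-1)/6,&0<q\le3,\\ q/9,&q\ge3.\end{cases}$$

Thus $D_q$ equals $1/6$ up to $q=3$ and then decreases to $1/9$. The center of this state is stationary, so there is no conflict with Theorem 1.

The proof, in Appendix C, uses an exact sum-of-squares identity to control the true spectrum. The quartic soft mode and its energy scale $j^{-1/3}$ are known from finite-size scaling [14]. The largest weight is of order $j^{-1/6}$, which has a known counterpart in the geometric entanglement of the critical Lipkin model [15]. Theorem 4 determines all the moments over the excited states.

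## V. Fractal dimension over regular regions

For typical regular states, the binning can also be removed.

**Theorem 5.** *Let $S$ be a bounded set of positive phase-space volume whose points lie on generic KAM tori. For every $q>0$, the unbinned ratio $\log R_q/\log j^{3/2}$ tends to $2/3$ in measure on $S$.*

The proof compares the number of quasimodes with the total number of levels, an idea used by Gomes and Hassell to prove scarring on tori [16].

The theorem changes how a map of $D_q$ should be read. The benchmark for generic regular motion is $2/3$, while $1/3$ belongs to the orbits at the centers of islands. An intermediate dimension is therefore not by itself evidence of chaos.

## VI. Conclusions and perspectives

| Center of the state | $D_q$ | Sense |
|---|---|---|
| Any nonstationary point | between $1/3$ and $1$ | unbinned |
| Vacuum at $\Omega_c$ | $1/6$ for $q\le3$, then $\frac{q}{9(q-1)}$ | unbinned |
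| Generic KAM torus | $2/3$ | unbinned in measure; binned at every point |
| Nonresonant elliptic orbit | $1/3$ | binned |
| Period-doubling orbit | $1/2$ for $q\le2$, then $\frac{5q-4}{12(q-1)}$ | binned |

Three questions remain open. We have not shown that chaotic states attain $D_q=1$. For periodic orbits, the listed values are lower bounds on the unbinned dimensions, and equality is conditional on $M_K=j^{o(1)}$. Finally, we have not verified the Wronskian conditions for particular tori, or the orbit conditions at the points sampled in Ref. [8].

Theorem 4 describes a sudden quench from $\Omega=0$ to $\Omega_c$, so testing it requires no highly excited initial state. In particular, the long-time average of the survival probability after this quench scales as $j^{-1/4+o(1)}$.

## Appendix A: Scaling bounds

Let $L=a^\dagger a+n$, and let $T_z$ be the displacement and rotation for which $T_z|0\rangle=|z\rangle$. Put $\langle z\rangle=1+|x|+|p|$.

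### 1. Upper bound

The operator $T_z^\dagger HT_z-j\epsilon$ changes $L$ by at most two. On the subspace $L=l$, its norm is at most $C\sqrt j\langle z\rangle(l+1)$. Applying it $m$ times to $|0\rangle$ gives

$$\|(H-j\epsilon)^m|z\rangle\|\le C_m(\sqrt j\langle z\rangle)^m. \tag{A1}$$

For the state $|0\rangle$ itself there are no linear terms, and the bound is $C_m$.

Set $G=[1+(H-j\epsilon)^2/j]^{-2}$. For another point $z'$, let $\Delta=h_D(z')-\epsilon$. Equation (A1) and Markov's inequality yield

$$\langle z'|G|z'\rangle\le C\min\{1,\ \langle z'\rangle^4j^{-2}\Delta^{-4}\}.$$

At fixed spin, $h_D$ is a shifted oscillator, so the region $|\Delta|<s$ has volume at most $Cs$. For large $\langle z'\rangle$ we have $\Delta\ge c\langle z'\rangle^2$. The integral over $z'$ is therefore $O(j^{-1/2})$. Coherent states resolve the identity with density $O(j^2)$, so $\operatorname{Tr}G\le Cj^{3/2}$.

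For $q<1$, Hölder's inequality and Eq. (A1) give

$$\mathrm{IPR}_q\le\langle z|G^{-(1-q)/q}|z\rangle^q\,(\operatorname{Tr}G)^{1-q}\le C_qj^{3(1-q)/2}. \tag{A2}$$

Monotonicity extends the bound on $R_q$ to all $q$.

With higher moments, the same argument shows that the levels with $|E_k-j\epsilon|>j$ contribute $O(j^{-\infty})$ to each $\mathrm{IPR}_q$. There are only $O(j^2)$ other levels, since $H\ge\omega a^\dagger a/2-Cj$.

### 2. Lower bound

We use the fluctuation method of mean-field theory [17]. Let $z(t)$ be the classical trajectory and $\psi_t=e^{-iHt}|z\rangle$. Up to a scalar, $H$ differs from the mean-field Hamiltonian that transports $|z\rangle$ to $|z(t)\rangle$ by

$$\frac{\Omega}{\sqrt{2j}}\,[a+a^\dagger-\sqrt{2j}\,x(t)]\,[J_x-j\,j_x(t)].$$

In the comoving frame, this is a combination, with bounded coefficients, of $a$ or $a^\dagger$ times $J_\pm/\sqrt j$ or $n/\sqrt j$. It changes $L$ by at most two. Since $n\le2j$, its norm on $L=l$ is at most $C(l+1)$. Hence, in that frame,

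$$\left|\tfrac{d}{dt}\langle(L+1)^2\rangle\right|\le C\langle(L+1)^2\rangle,$$

and $\langle(L+1)^2\rangle\le C$ for $|t|\le1$.

Because $z$ is not stationary, one of its five coordinates obeys $|A(t)-A(0)|\ge c|t|$ for $|t|\le t_0\le1$. Let $\hat A$ be the corresponding scaled operator. In the comoving frame, $\hat A-A(t)$ changes $L$ by at most one and has norm at most $C\sqrt{(l+1)/j}$ on $L=l$. Thus

$$\|[\hat A-A(t)]^m\psi_t\|\le Cj^{-m/2},\qquad m=1,2.$$

Insert the square of the identity $A(t)-A(0)=[\hat A-A(0)]-[\hat A-A(t)]$ between $\langle z|$ and $\psi_t$. This gives $|\langle z|\psi_t\rangle|\le\min\{1,C/(jt^2)\}$.

The triangular function has a nonnegative Fourier transform, so for every $k$,

$$t_0p_k\le\int_{-t_0}^{t_0}\Big(1-\frac{|t|}{t_0}\Big)e^{iE_kt}\langle z|\psi_t\rangle\,dt\le Cj^{-1/2}.$$

Therefore $R_q\ge R_\infty\ge cj^{1/2}$, which proves Theorem 1. ∎

## Appendix B: A packet in a flat potential

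Both multifractal results rest on the following estimate.

**Lemma 1.** *Let $r\in\{2,4\}$ and $0<\eta\le1/2$. Let $T=-\frac12\partial_Y^2+W$ have a real orthonormal eigenbasis $\Phi_i$ with eigenvalues $e_i$. Suppose that $W(0)=0$ and $|W'|\le\eta^r|Y|^{r-1}$ for $|Y|\le1/\eta$. If $|f(Y)|\le C/(1+Y^2)$, then $\beta_i=|\langle\Phi_i|f\rangle|$ satisfies*

$$\sum_i\beta_i^{\,r+2}\le C\eta^{r/2}\log(1/\eta).$$

*Proof.* Put $s_0=\eta^{2r/(r+2)}$. For $s_0\le s\le1$, let $\ell=s^{1/r}/\eta$, so that $\ell\ge s^{-1/2}$. On $[-\ell,\ell]$ we have $|W|\le s/2$ and $\int|W'|\le s$.

We use one observation twice. If a unit vector obeys $|\psi|^2\le C/\lambda$ on $|Y|\le\lambda/2$, with $\lambda\ge1$, then $|\langle\psi|f\rangle|^2\le C/\lambda$. Indeed, $f$ is integrable and its tail has squared norm $O(\lambda^{-3})$.

First, let $\psi$ be a unit vector in the spectral subspace $|T|\le s$. On $|Y|\le s^{-1/2}$, the $L^2$ norm of $\psi''$ is at most $3s$. The rescaled Sobolev inequality gives $|\psi|^2\le C\sqrt s$ there. Maximizing the overlap over $\psi$ yields

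$$\sum_{|e_i|\le s}\beta_i^2\le C\sqrt s. \tag{B1}$$

Second, we claim that

$$\beta_i^2\le C/\ell=C\eta s^{-1/r}\qquad\text{if }|e_i|\ge s. \tag{B2}$$

If $e_i\le-s$, then $\Phi_i^2$ is convex on $[-\ell,\ell]$, so it is at most $1/\ell$ on the middle half.

If $e_i\ge s$, set $F=\Phi_i'^2/2+(e_i-W)\Phi_i^2$. Then $|F'|\le2|W'|F/e_i$, so $F$ varies by a bounded factor on $[-\ell,\ell]$. Integration by parts with a cutoff bounds $\int\Phi_i'^2$ over the middle half by $C(e_i+\ell^{-2})\le Ce_i$. Hence $F\le Ce_i/\ell$ and $\Phi_i^2\le C/\ell$. In both cases the observation gives Eq. (B2).

By Eqs. (B1) and (B2), each dyadic range of $|e_i|$ between $s_0$ and $1$ contributes at most $C\sqrt s\,(\eta s^{-1/r})^{r/2}=C\eta^{r/2}$. The range $|e_i|\le s_0$ contributes at most $Cs_0^{(r+2)/4}=C\eta^{r/2}$. The range $|e_i|\ge1$ contributes at most $C\|f\|^2\eta^{r/2}$. ∎

## Appendix C: Scaling of the critical state

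### 1. An exact identity

Let $\Omega=\Omega_c$, and set

$$\nu=\sqrt{\omega^2+\omega_0^2},\qquad E_*=-j\omega_0+\tfrac12(\nu-\omega-\omega_0).$$

Write $a=(x_a+ip_a)/\sqrt2$, $X=J_x/\sqrt j$ and $P=-J_y/\sqrt j$. The spin algebra gives

$$[X,P]=i(1-n/j),\qquad n=\tfrac12(X^2+P^2-1)+\frac{n^2}{2j}.$$

Define

$$U=\sqrt\omega\,x_a+\sqrt{\omega_0}X,\quad \Pi=\frac{\omega^{3/2}p_a+\omega_0^{3/2}P}{\nu},\quad \Pi'=\frac{\omega\sqrt{\omega_0}P-\omega_0\sqrt\omega\,p_a}{\nu}.$$

Substitution shows that

$$H=\tfrac12(U^2+\Pi^2+\Pi'^2)+\frac{\omega_0n^2}{2j}+E_*-\frac\nu2,\qquad [U,\Pi]=i\Big(\nu-\frac{\omega_0^2n}{\nu j}\Big).$$

With $B=(U+i\Pi)/\sqrt2$, we obtain

$$H-E_*=B^\dagger B+\tfrac12\Pi'^2+\frac{\omega_0}{2j}\,n\Big(n-\frac{\omega_0}{\nu}\Big). \tag{C1}$$

The last term is at least $cn^2/j$, because $n$ is a nonnegative integer and $\omega_0<\nu$.

### 2. Counting the levels

Embed the spin in a boson space by $n=b^\dagger b$ and $J_+=\sqrt{2j}\,b^\dagger s(n)$, where $s(n)=(1-n/2j)_+^{1/2}$. The same formulas extend $H$ to all $n$, and the physical block $n\le2j$ remains invariant.

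Replacing $(X,P)$ by the quadratures $(x_b,p_b)$ turns $(U,\Pi,\Pi')$ into $(\nu u,p_u,p_v)$. Here $(u,p_u)$ and $(v,p_v)$ are independent canonical pairs, with

$$v=\big(\omega x_b/\sqrt{\omega_0}-\omega_0x_a/\sqrt\omega\big)/\nu.$$

The operator $B^\dagger B$ becomes $\nu\hat m$, where $\hat m$ counts the quanta of the $u$ oscillator.

For a physical state, $\|(X-x_b)\psi\|^2$ and $\|(P-p_b)\psi\|^2$ are at most $C\langle n^3\rangle/j^2\le C\langle n^2\rangle/j$. Equation (C1) thus implies

$$\langle\hat m+p_v^2+n^2/j\rangle\le C\langle H-E_*\rangle.$$

Take $j^{-1/3}\le E\le j$ and $\gamma=\sqrt{E/j}$, so that $\gamma\le\min\{1,E\}$. Since $v$ is a combination of $x_b$ and $u$, we have $v^2\le C(n+\hat m+1)$. Also, $2\gamma n\le n^2/j+E$. Every unit vector in the spectral subspace $H-E_*\le E$ therefore satisfies $\langle\hat m+p_v^2+\gamma v^2\rangle\le CE$.

By the min-max principle for these two oscillators, that subspace has dimension

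$$\mathcal N(E)\le C(1+E)E/\sqrt\gamma=C(1+E)E^{3/4}j^{1/4}. \tag{C2}$$

For $E>j$, the same bound follows from $\mathcal N(E)\le CjE$. Consequently, $G=(1+H-E_*)^{-2}$ has trace $O(j^{1/4})$. All moments of $H-E_*$ in $|0\rangle$ are bounded, so Hölder's inequality, as in Eq. (A2), gives

$$R_q\le C_qj^{1/4}\qquad(q>0). \tag{C3}$$

### 3. Quasimodes

We have $s(n)=1-n/4j+O(n^2/j^2)$, uniformly in $n\ge0$. Hence

$$H-E_*=\nu\hat m+\tfrac12p_v^2+\frac{\kappa_0v^4}{j}+\frac{Q}{j}+\mathcal R,\qquad \kappa_0=\frac{\omega^4\omega_0^3}{8\nu^4}.$$

Here $Q$ is a fixed polynomial of degree four in $(u,p_u,v,p_v)$ with no $v^4$ term, and $\|\mathcal R\psi\|\le Cj^{-2}\|(L+1)^3\psi\|$. The value of $\kappa_0$ comes from the term $-\Omega x_ax_b^3/(8j)$.

Let $e_i,\Phi_i$ be the eigenpairs of $-\frac12\partial_Y^2+\kappa_0Y^4$. We use the Bohr–Sommerfeld asymptotics $e_i^{3/4}=c_0(i+\frac12)+o(1)$ [18] and the standard elliptic bounds $\|Y^a\partial_Y^b\Phi_i\|\le Ce_i^{a/4+b/2}$. Since the eigenvalues are simple,

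$$|e_i-e_{i'}|\ge c\,|i-i'|\,(i+1)^{1/3}. \tag{C4}$$

With $\chi_m$ the eigenfunctions of $\hat m$, set

$$\varphi_{mi}=\chi_m(u)\,j^{-1/12}\Phi_i(j^{-1/6}v),\qquad\lambda_{mi}=E_*+\nu m+j^{-1/3}e_i.$$

Keep the modes with $m\le\Lambda$ and $j^{-1/3}e_i\le\Lambda$, where $\Lambda=j^\delta$ and $\delta>0$ is small. They satisfy $i+1\le Cj^{1/4}\Lambda^{3/4}$. On these modes, each factor $v$ costs $Cj^{1/6}(i+1)^{1/3}$, and each other factor costs $C\Lambda^{1/2}$. No term of $Q$ has more than three factors $v$, so

$$\|(H-\lambda_{mi})\varphi_{mi}\|\le C\Lambda^3(i+1)j^{-1/2}. \tag{C5}$$

For $m=i=0$, the bound is $Cj^{-1/2}$.

### 4. The third moment

In the variables $(u,v)$, the vacuum is a fixed positive Gaussian. It has bounded moments of $\nu\hat m+p_v^2/2+\kappa_0v^4/j$. Therefore $|0\rangle=\sum b_{mi}\varphi_{mi}+O(j^{-\infty})$, where the sum runs over the kept modes. Lemma 1, with $r=4$ and $\eta^4=4\kappa_0/j$, gives

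$$\sum|b_{mi}|^6\le C\Lambda j^{-1/2}\log j.$$

Consider the matrix $O_{k,mi}=\langle E_k|\varphi_{mi}\rangle$. Its $\ell^2$ operator norm is at most one. For given $k$ and $m$, let $\lambda_{mi_0}$ be the quasi-energy nearest to $E_k$. For $i\neq i_0$ we have $|E_k-\lambda_{mi}|\ge|\lambda_{mi}-\lambda_{mi_0}|/2$. Equations (C4) and (C5) then give

$$|O_{k,mi}|\le\frac{C\Lambda^3j^{-1/6}(i+1)^{2/3}}{|i-i_0|}\le\frac{C\Lambda^4}{|i-i_0|}.$$

The $\ell^\infty$ operator norm of $O$ is thus at most $C\Lambda^5\log j$. By Riesz–Thorin interpolation, so is its $\ell^6$ operator norm. As $\delta$ is arbitrary,

$$\mathrm{IPR}_3\le j^{-1/2+o(1)}. \tag{C6}$$

### 5. The largest weight

Dominated convergence gives $|\langle0|\varphi_{00}\rangle|\ge cj^{-1/12}$, because $\Phi_0(0)\ne0$. Let $\mathcal P$ project onto $H-E_*\le(e_0+1)j^{-1/3}$. By Eq. (C5), $\|(1-\mathcal P)\varphi_{00}\|\le Cj^{-1/6}$, so $\|\mathcal P|0\rangle\|\ge cj^{-1/12}$. By Eq. (C2), $\mathcal P$ has bounded rank. Hence $\max_kp_k\ge cj^{-1/6}$.

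For $q\le3$, Eqs. (C3) and (C6) and monotonicity give $R_q=j^{1/4+o(1)}$. For $q\ge3$,

$$cj^{-q/6}\le\mathrm{IPR}_q\le\mathrm{IPR}_3^{q/3}\le j^{-q/6+o(1)}.$$

This proves Theorem 4. ∎

## Appendix D: Quasimodes near orbits and tori

### 1. Semiclassical tools

Set $\hbar=1/j$. We use three standard results.

1. A smooth, compactly supported function of $\hbar b^\dagger b$ is a semiclassical pseudodifferential operator [19]. An energy surface with $\epsilon<\omega_0$ avoids the north pole. Near that surface, $\hbar H$ is therefore such an operator, with principal symbol $h_D$.

2. A symplectic chart around a closed orbit or a Lagrangian torus is quantized by a microlocally unitary Fourier integral operator. The model space consists of functions on $S^1\times\mathbb R$ or $\mathbb T^2$ with Floquet phases, and conjugation transports the principal symbol [20,21].

3. Such operators map a Gaussian packet to a packet at the image point, of the form $\hbar^{-1/2}\Gamma_\hbar(\cdot/\sqrt\hbar)$ after translation. The profiles $\Gamma_\hbar$ converge in Schwartz space, up to a phase, to a Gaussian [22].

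The third result applies to $|z\rangle$, which is obtained from $|0\rangle$ by a displacement and a rotation that avoids the north pole.

### 2. Normal forms

Use coordinates $(\theta,I,y,\xi)$ near an orbit and $(\theta,I)\in\mathbb T^2\times\mathbb R^2$ near a torus. Give $y,\xi$ weight one and $I,\hbar$ weight two. After Floquet reduction, the leading part of $h_D-\epsilon$ is $h_2=\varpi\cdot I+Q_2(y,\xi)$, with $\varpi\ne0$.

A conjugation by $e^{ig(\theta)}$ makes the weight-two term proportional to $\hbar$ constant. Conjugation by $\exp(i\hat g/\hbar)$, with $g$ of weight $w\ge3$, changes the terms of weight $w$ by $\pm\{h_2,g\}$ and leaves lower weights unchanged. We can therefore normalize to any finite weight $N'$.

*Torus.* The Diophantine condition removes all dependence on $\theta$ and leaves a polynomial $F(\hat I_1,\hat I_2,\hbar)$ [21].

*Elliptic orbit.* Irrationality leaves a polynomial $F(\hat I,(\hat y^2+\hat\xi^2)/2,\hbar)$ [20].

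*Period doubling.* The Floquet frame is antiperiodic, and $Q_2=\pm\xi^2/2$. Symbols are invariant under $(\theta,y,\xi)\mapsto(\theta+2\pi,-y,-\xi)$. The homological operator is $\varpi\partial_\theta\pm\xi\partial_y$. It is invertible on nonzero Fourier modes, because $\xi\partial_y$ is nilpotent at each weight. On the zero mode, which is even in $(y,\xi)$, it removes all multiples of $\xi$. What remains is

$$f(\hat I,\hbar)\pm\big[\tfrac12\hat\xi^2+V(y,\hat I,\hbar)\big],\qquad V=Ay^2+[\kappa+O(|I|+\hbar)]\,y^4+O(y^6).$$

Here $V$ is an even polynomial in $y$, and $A=\mu I+O(I^2+\hbar)$. We add a large multiple of $y^{2N'}$, which affects only the remainder. This ensures $V\ge Ay^2+\kappa y^4/2$ for all $y$ when $I$ and $\hbar$ are small.

On modes microlocalized where $|y|,|\xi|,|I|^{1/2}\le Cj^{-\zeta}$, with $0<\zeta<1/2$, the remainder in $H$ costs $O(j^{1-\zeta N'})$. After a smooth cutoff, such eigenfunctions of the normal form give quasimodes of any prescribed polynomial accuracy.

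### 3. From quasimodes to bins

**Lemma 2.** *Suppose that at most $j^2$ vectors satisfy*

$$\langle\varphi_\alpha|\varphi_\beta\rangle=\delta_{\alpha\beta},\qquad H\varphi_\alpha=\lambda_\alpha\varphi_\alpha,\qquad|z\rangle=\sum_\alpha b_\alpha\varphi_\alpha,$$

*each with error $O(j^{-N})$. Suppose that each bin contains at most $M$ of the $\lambda_\alpha$. If $N$ is large enough in terms of $q$ and $K$, then*

$$(CM)^{-1}\sum|b_\alpha|^{2q}\le\mathrm{IPR}_q^K\le CM^q\sum|b_\alpha|^{2q}.$$

*Proof.* For a bin $\mathcal B$, let $\mathcal B^*$ be its union with its two neighbors, and let $\mathcal P$ denote spectral projectors. The part of $\varphi_\alpha$ at distance at least $j^{-K}$ from $\lambda_\alpha$ has norm $O(j^{K-N})$. Up to errors $O(j^{K+2-N})$, it follows that

$$\|\mathcal P_{\mathcal B}z\|\le\Big(\sum_{\lambda_\alpha\in\mathcal B^*}|b_\alpha|^2\Big)^{1/2},\qquad |b_\alpha|\le\|\mathcal P_{\mathcal B^*}z\|\quad(\lambda_\alpha\in\mathcal B).$$

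Raise these inequalities to the power $2q$ and sum. By Appendix A, only $O(j^2)$ bins matter. Both sums are at least $cj^{-2q}$, so the errors are negligible for large $N$. ∎

## Appendix E: Scaling of regular and bifurcating states

In each case we fix a small $\delta>0$, take $N'$ large, and let $\delta\to0$ at the end.

### 1. Elliptic orbits

The longitudinal actions $I_l$ have spacing $1/j$. Let $Y=\sqrt j\,y$, and let $\tilde\Gamma$ be the Fourier transform of the packet profile in its first variable. The coefficient of a mode with normalized transverse factor $\Phi(Y)$ is

$$b=j^{-1/4}\big\langle\Phi\,\big|\,\tilde\Gamma(\sqrt j\,I_l,\cdot)\big\rangle+O(j^{-\infty}). \tag{E1}$$

Here $\Phi$ is a Hermite function of index $m$. By Schwartz decay, we need only keep $|I_l|\le j^{-1/2+\delta}$ and $m\le j^\delta$. There are $O(j^{1/2+2\delta})$ such modes, and each has $|b|^2\le Cj^{-1/2}$.

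At fixed $m$, consecutive quasi-energies differ by $\varpi+o(1)$, so $M\le Cj^\delta$. Lemma 2 gives $R_q^K=j^{1/2+O(\delta)}$, which proves Theorem 2(i). ∎

### 2. Tori

The modes are plane waves whose actions lie in a translate of $j^{-1}\mathbb Z^2$. We keep those with $|I|\le\rho=j^{-1/2+\delta}$. There are $O(j^{1+2\delta})$ of them, and Fourier transformation gives $|b|^2\le C/j$. It remains to bound $M$.

For a degree $d$, put

$$J=\tfrac12(d+1)(d+2),\qquad \sigma=\tfrac23dJ,\qquad \sigma'=\tfrac12J(J-1).$$

Thus $J$ counts the monomials of degree at most $d$, and $\sigma$ is the sum of their degrees.

Suppose that $J$ lattice points $(X_i,Y_i)$ in $|I|\le\rho$ have quasi-energies within $O(j^{-K})$ of each other. Then $Y_i=\tilde g(X_i)+O(j^{-K-1})$, where $\tilde g$ is a level curve of $F$. Its derivatives up to any prescribed order tend to those of $g$. The $X_i$ are distinct, so they differ by at least $1/j$.

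Let $\Delta=\det(X_i^aY_i^b)_{a+b\le d}$. Translations act unipotently on polynomials, so $\Delta\in j^{-\sigma}\mathbb Z$. On the other hand, divided differences give

$$\Delta=[c_d\mathcal W_d+o(1)]\prod_{i<i'}(X_{i'}-X_i)+O(j^{-K-1}),\qquad c_d\ne0.$$

If $\mathcal W_d\ne0$ and $K\ge\sigma'$, the first term dominates. Then $\Delta\ne0$, and

$$j^{-\sigma}\le|\Delta|\le C\rho^{\sigma'}. \tag{E2}$$

For $d=3$ we have $\sigma=20$ and $\sigma'=45$. Equation (E2) then fails for large $j$ if $\delta<1/18$. Hence $M\le9$, and Lemma 2 proves Theorem 2(ii). ∎

### 3. Removing the bins

The lower bound in Theorem 5 follows from Theorem 2(ii) and Eq. (2). For the upper bound, it suffices to take $q<1$.

Choose $d$ so large that $\delta\sigma'>\sigma$, and take $K\ge\sigma'$. We can exhaust $S$ by subsets on which the Diophantine constants, the finitely many chart derivatives needed, and $1/|\mathcal W_d|$ are uniformly bounded. It is enough to treat one such subset.

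Cover it by $O(j^{4\delta})$ balls of radius $j^{-\delta}$ centered at its points. In each ball, use the normal form of the torus through the center. All lattice points with $|I|\le\rho=Cj^{-\delta}$ give quasimodes of arbitrary accuracy. By Eq. (E2), fewer than $J$ of them have quasi-energy within $j^{-K}$ of a given level $E_k$.

Up to $O(j^{-\infty})$, a state centered in the ball involves only the modes with $|I-I(z)|\le j^{-1/2+\delta}$. Each mode is therefore relevant on a set of volume $O(j^{-1+2\delta})$. For any prescribed $N$, it follows that $p_k(z)\le j^{-N}$ outside a set of volume $O(j^{-1+6\delta})$. Summing over the $O(j^2)$ relevant levels gives

$$\int\#\{k:p_k(z)>j^{-N}\}\,dz\le Cj^{1+6\delta}.$$

By Markov's inequality, this count is at most $j^{1+7\delta}$ outside a set of volume $O(j^{-\delta})$. For $N>2/q$, the other weights contribute $o(1)$ to $\mathrm{IPR}_q$. Thus $R_q\le Cj^{1+7\delta}$ outside that set, which proves Theorem 5. ∎

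### 4. Period doubling

The $I_l$ now have spacing $1/(2j)$, and the allowed transverse parity alternates with $l$. Equation (E1) holds with the eigenfunctions $\Phi_{li}$ of

$$T_l=-\tfrac12\partial_Y^2+W_l,\qquad W_l=jV(Y/\sqrt j,I_l,1/j)=A_lY^2+\frac{\kappa+o(1)}{j}Y^4+\cdots.$$

The quasi-energies are $jf(I_l,1/j)\pm e_{li}$.

*Kept modes.* We keep $|I_l|\le j^{-1/2+\delta}$ and $e_{li}\le j^\delta$. The omitted part of the state is $O(j^{-\infty})$, because $\tilde\Gamma$ is Schwartz and $W_l$ has bounded coefficients. Since $|A_l|\le Cj^{-1/2+\delta}$, we have $W_l\ge-Cj^{2\delta}$, and the classically allowed region lies in $|Y|\le Cj^{1/4+\delta/2}$.

After the rescaling $y=j^{-1/5}y'$ and $\xi=j^{-2/5}\xi'$, the Planck constant is $j^{-2/5}$, the potential tends to $\kappa y'^4$, and the kept energies tend to zero. The elliptic and Agmon estimates [19] thus give the localization required in Appendix D, with $\zeta=1/5$.

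*Counting.* Put $k^2=2(e-W_l)$. Where $k^2\ge1/j$, the Prüfer angle of a solution obeys $\vartheta'=k+(k'/2k)\sin2\vartheta$. Because $W_l$ has bounded degree, this region has boundedly many components, and $\log k$ has total variation $O(\log j)$ on it. By Sturm comparison, the complement contains $O(1)$ zeros of the solution. The oscillation theorem gives

$$\#\{i:e_{li}\le e\}=\frac1\pi\int\sqrt{2(e-W_l)_+}\,dY+O(\log j).$$

Each $l$ therefore supplies $O(j^{1/4+2\delta})$ modes, and the total is $O(j^{3/4+3\delta})$.

Changing $e$ by $j^{-K}$ changes the integral by $o(1)$, so each $l$ places $O(\log j)$ modes in a bin. Since $|e_{li}|\le Cj^{2\delta}$, only $O(j^{2\delta})$ values of $l$ reach a given bin. Thus $M\le j^{3\delta}$ for large $j$.

*Upper bound on the moments.* Lemma 1 applies with $r=2$ and $\eta=Cj^{-1/4+\delta/2}$. With Eq. (E1), it gives $\sum_i|b_{li}|^4\le j^{-5/4+\delta}$. For $q\ge2$, it follows that

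$$\sum_{l,i}|b_{li}|^{2q}\le\sum_l\Big(\sum_i|b_{li}|^4\Big)^{q/2}\le j^{1/2-5q/8+O(\delta)}. \tag{E3}$$

*Lower bound on the moments.* Since $\mu\ne0$, at least $c\sqrt j$ values of $l$ allow even parity and have $1\le\sqrt jA_l\le2$. In the variable $Z=A_l^{1/4}Y$, the operator $T_l/\sqrt{A_l}$ equals $-\frac12\partial_Z^2+Z^2$ plus a nonnegative polynomial whose coefficients tend to zero. By the variational principle, its ground state tends to a Gaussian in $H^1$, and hence uniformly. Therefore

$$|b_{l0}|=j^{-1/4}A_l^{1/8}\left[c\,\Big|\int\tilde\Gamma(\sqrt jI_l,Y)\,dY\Big|+o(1)\right].$$

The integral tends to the Fourier transform of a Gaussian at a bounded argument, so it stays away from zero. Thus $|b_{l0}|^2\ge cj^{-5/8}$, and the exponent in Eq. (E3) is attained.

Lemma 2 now gives $\mathrm{IPR}_q^K=j^{1/2-5q/8+o(1)}$ for $q\ge2$. In particular, $R_2^K=j^{3/4+o(1)}$. For $q<2$, the mode count and monotonicity give the same value. This proves Theorem 3. ∎

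## Appendix F: Existence of period-doubling orbits

We apply the classical theory of the detuned $1{:}2$ resonance [23] at a superradiant minimum. Use the canonical pair $(s,\chi)$ defined by $j_x=s$ and $j_z=-\sqrt{1-s^2}\cos\chi$. At the minimum, $\chi=0$ and $s=s_0\neq0$, with $c_*=\sqrt{1-s_0^2}=\Omega_c^2/\Omega^2$.

Put $w=\omega_0/c_*$. The normal frequencies $\nu_1<\nu_2$ solve

$$(\nu_i^2-\omega^2)(\nu_i^2-w^2)=\omega^2\omega_0^2. \tag{F1}$$

The condition $\nu_2=2\nu_1$ reads $2(\omega^2+w^2)=5\omega\sqrt{w^2-\omega_0^2}$. It has simple roots with $w>\omega_0$ whenever $\omega_0<3\omega/4$.

With $s=s_0+\sigma$, the cubic part of $h_D$ is $\frac12\omega_0s_0(\sigma^3/c_*^5-\sigma\chi^2/c_*)$. The linear motion is $\sigma=\sum a_i\cos\phi_i$ and $\omega_0c_*\chi=\pm\dot\sigma$, and both modes contribute to $\sigma$. At resonance, averaging leaves

$$\frac{3s_0}{8\omega_0c_*^3}\,(w^2-\nu_1^2)\,a_1^2a_2\cos(2\phi_1-\phi_2).$$

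This term is nonzero by Eq. (F1). The averaged Hamiltonian is thus $\nu_1I_1+\nu_2I_2+gI_1\sqrt{I_2}\cos(2\phi_1-\phi_2)$, with $g\ne0$.

Take a small detuning $d=\nu_1-\nu_2/2\ne0$. Shifting $\phi_2$ by $\pi$ if necessary, we may assume $gd>0$. Define

$$I_*=d^2/g^2,\qquad I=I_2+I_1/2-I_*,\qquad \xi+iy=\sqrt{2I_1}\,e^{i(\phi_1-\phi_2/2)}.$$

Up to a constant, the averaged Hamiltonian becomes

$$\nu_2I+d\left[\xi^2-\frac{Iy^2}{4I_*}+\frac{y^4}{16I_*}+\cdots\right].$$

The omitted terms are of higher weight or are removable multiples of $\xi$. After a linear rescaling, this is Eq. (3), with $\mu\ne0$ and $\kappa>0$.

When the amplitudes are rescaled by $|d|$, the terms neglected in averaging are smaller than the bracket term by a factor $O(d)$, together with their derivatives. The threshold is a simple zero in $I$, and the conditions on $\mu$ and $\kappa$ are open. By the implicit function theorem, the bifurcation persists in $h_D$ for all sufficiently small $d\ne0$. ∎
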